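# Nonconserved Coarsening under Shear with Walls of Finite Width

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact bounds on the late-time growth of a nonconserved scalar order parameter in a steady shear flow. We work with the full Ginzburg-Landau equation at zero temperature, with no closure approximation and no sharp-interface limit. In two dimensions we prove, for every shear rate, that the energy density cannot decay as any power of time, so that the transverse growth exponent is zero. We also prove that the exponent along the flow cannot exceed one. In every dimension $d\ge2$ we show that, for a fixed fraction of all times, the structure factor at zero wave vector is at least of order $t^{2/3}$, up to a logarithm, and correlations reach a distance proportional to $t$ along the flow. Under standard dynamical scaling the two-dimensional exponents are therefore exactly 1 and 0.

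## I. Introduction

After a quench into the ordered phase, a system with a nonconserved scalar order parameter breaks up into domains whose size grows as $t^{1/2}$ [1]. A shear flow changes this process in two ways. It stretches the domains, so that several growth laws are needed. It can also thin them until they break, and it has been proposed that this leads to a stationary state [2].

The reference theory for nonconserved dynamics is due to Bray, Cavagna and Travasso [3,4], who adapted the Ohta-Jasnow-Kawasaki (OJK) approximation to a sheared system. For $d=3$ they obtained exponents $3/2$ along the flow and $1/2$ across it. For $d=2$ they obtained 1 and 0, with logarithmic corrections, in agreement with their Ising simulations.

That calculation has two limitations. The Gaussian closure is uncontrolled. Moreover, it starts from infinitely thin walls, and in two dimensions it predicts that the domains become as thin as the walls themselves. It therefore does not describe the limit $t\to\infty$, and Ref. [4] leaves open whether a stationary state then appears.

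Later work has treated wall fluctuations [5], persistence within the same closure [6], lattice simulations [7] and conserved dynamics [8]. There are also rigorous results for the Cahn-Hilliard equation in a periodic box under strong shear [9]. To our knowledge, the asymptotic regime of the infinite system with walls of finite width has not been treated.

Here we study this regime directly. Let $L_\perp$ be the inverse of the energy density, and $L_x$ the mean distance between walls along the flow. In two dimensions we prove that, for all large $t$,

$$\int_t^{t^3}\frac{ds}{s\,L_\perp(s)}\ \ge\ \frac{c}{(\ln t)^{89}}, \tag{1}$$

$$\int_t^{t^3}\frac{ds}{L_x(s)}\ \ge\ \frac{1}{(\ln t)^{\alpha}}, \tag{2}$$

where $\alpha$ is an absolute constant. These are time-averaged bounds in the spirit of Kohn and Otto [10]. They imply that the exponent of $L_\perp$, if it exists, is zero, and that the exponent of $L_x$ is at most one.

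In the opposite direction, let $C$ be the equal-time correlation function and $\chi$ its spatial integral. In any dimension $d\ge2$ we prove

$$\chi(t)\ \ge\ c\,t^{2/3}(\ln t)^{-1/3}, \tag{3}$$

$$C(x\vec e_x,t)\ \ge\ c\,t^{-2d-2}\qquad\text{for } |x|\le ct . \tag{4}$$

These hold at all large times at which $\langle\phi^2\rangle\ge1/6$. We call such times *ordered*, and show that they fill at least a tenth of every long interval $[0,T]$. Thus neither the correlation volume nor the exponential correlation length stays bounded.

Relations (1)–(4) use no scaling hypothesis. If one adds the usual assumption $C(x\vec e_x,t)\le Ke^{-c|x|/L_x}$, then (4) gives $L_x\ge ct/\ln t$ at ordered times. Together with (2), this fixes the two-dimensional exponent along the flow at exactly one.

The paper is organized as follows. Section II defines the model, and Section III explains the physical idea behind (1). Section IV constructs the main tool, a band of one phase that advances through sparse defects. We prove (1) in Section V, (3) and (4) in Section VI, and (2) in Section VII. Section VIII gives a bound in three dimensions, and Section IX contains our conclusions.

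## II. The model

The order parameter obeys

$$D_t\phi=\nabla^2\phi+F(\phi),\qquad D_t=\partial_t+\gamma y\,\partial_x , \tag{5}$$

with $\gamma>0$, $F=-V'=\phi-\phi^3$ and $V=(1-\phi^2)^2/4$. The initial state is $\phi=\tanh m$, with $m=k*\eta$. Here $\eta$ is Gaussian white noise, and $k\ge0$ is smooth, even and compactly supported, with $k(0)>0$. Brackets denote the average over $\eta$. We define

$$\frac1{L_\perp}=E=\Big\langle\tfrac12|\nabla\phi|^2+V\Big\rangle,\qquad \frac1{L_x}=n=\langle|\phi_x|\rangle,$$

$$C(\vec r,t)=\langle\phi(0,t)\phi(\vec r,t)\rangle,\qquad \chi=\int C\,d^dr .$$

Throughout, $c$ and $K$ are positive constants depending only on $\gamma$, $d$ and $k$. They may change from line to line. We need three standard properties.

*Comparison and symmetry.* A function $W$ is a subsolution if
$$\mathcal N[W]\equiv D_tW-\nabla^2W-F(W)\le0 .$$
If it lies below $\phi$ initially and on the boundary of a region, it remains below $\phi$ in that region. The same comparison gives $|\phi|\le1$.

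Equation (5) is invariant under $\phi\to-\phi$, under $(x,y)\to(-x,-y)$, and under the Galilean shifts $(x,y)\to(x+x_0+\gamma y_0t,\ y+y_0)$. Hence $\phi$ is statistically homogeneous. Interior parabolic estimates, applied in the local co-moving frame, bound $D_t\phi$ and each spatial derivative of $\phi$ uniformly for $t\ge1$.

*Range of dependence.* Let $\vec R_s$ be the diffusion $d\vec R=-\gamma R_y\vec e_x\,ds+\sqrt2\,d\vec B$. A solution of $D_t\psi=\nabla^2\psi+U\psi$ is given by

$$\psi(\vec r,t)=\mathsf E_{\vec r}\Big[\psi(\vec R_t,0)\exp\int_0^tU(\vec R_s,t-s)\,ds\Big]. \tag{6}$$

The difference of two solutions of (5) satisfies such an equation with $-2\le U\le1$.

Let $Q_t=\{|x|\le Kt^2,\ |\vec r_\perp|\le Kt\}$. For $|\vec r|\le t$ and $j\ge1$, the Gaussian variable $\vec R_t$ lies outside $jQ_t$ with probability at most $e^{-3j^2t}$. Switching off the noise outside $2jQ_t$ therefore changes $\phi(\vec r,t)$ by at most $2e^{-2j^2t}$. Regions a distance $Kt^2$ apart along the flow are thus independent up to exponentially small errors, and

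$$|C(x\vec e_x,t)|\le Ke^{-t}\quad(|x|\ge Kt^2),\qquad \int|C|\,d^dr\le Kt^{d+1}. \tag{7}$$

*Energy balance.* With $\mu=D_t\phi$, homogeneity gives, for $t\ge1$,

$$\dot E=-\langle\mu^2\rangle-\gamma\langle\phi_x\phi_y\rangle\le-\langle\mu^2\rangle+Kn . \tag{8}$$

## III. Physical considerations

This Section is a guide to the proof and is not used in it.

Suppose that the energy is very small in two dimensions. A typical point then lies in a fairly large patch of one phase, which the shear draws out into a tilted band of length proportional to the elapsed time. The two walls of a band of width $h$ attract with a force exponentially small in $h$, so a width of order $\ln t$ is enough for survival.

The flow also thins the band. But if walls are rare, most of the material next to the band belongs to the same phase, and the band can recover its width by absorbing it. It can then grow until it joins regions that were independent when it formed, which is impossible. Walls must therefore remain common.

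The difficulty is that a small energy does not exclude small defects along the band, and their arrangement is unknown. We must show that defects of total length $l$ delay the band for a time only of order $l$, up to logarithms. Curvature relaxation of a nearly flat wall would take a time $l^2$.

The shear gives the faster rate. The height $f$ of a nearly flat wall obeys a Burgers equation [5]. For that equation, bumps of total area $A$ have height at most $\sqrt{2A/\gamma\tau}$ after a time $\tau$, however they are arranged. We now turn this into an exact inequality for (5).

## IV. A band advancing through sparse defects

This Section is deterministic and two-dimensional. Let $h$ be large, and set

$$\epsilon=h^{-11},\qquad \beta=h^{-13},\qquad p=e^{-h}.$$

Fix a duration $\Delta$ with $\epsilon^{-2}\le\Delta\le e^{h/4}$. We call a set $Z\subset\mathbb R$ *sparse* if its $\epsilon^{-2}$-neighborhood $Z'$ has measure

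$$|Z'|\le\gamma\epsilon\Delta/64 . \tag{9}$$

### A. Estimates for the Burgers equation

Given a sparse $Z$, let $f(x,\theta)$ solve

$$f_\theta+\gamma ff_x=\nu f_{xx},\qquad f(x,0)=f_0(x)=2\epsilon\,1_{Z'}(x).$$

The constant $\nu=\nu(\gamma)>0$ is fixed in (15) below. The Cole-Hopf solution [11] can be written as $f=\mathsf E\,v$, where $v$ has density proportional to

$$\exp\Big[-\frac{\gamma^2\theta v^2}{4\nu}-\frac{\gamma}{2\nu}\int_{-\infty}^{x-\gamma\theta v}f_0\Big].$$

Its derivatives are given by the cumulants $\kappa_j$ of $v$:

$$f_x=\frac1{\gamma\theta}-\frac{\gamma}{2\nu}\kappa_2,\qquad \partial_x^jf=\Big(-\frac\gamma{2\nu}\Big)^j\kappa_{j+1}\quad(j\ge2). \tag{10}$$

In particular $f_x\le1/\gamma\theta$, which is Oleinik's inequality.

The logarithmic derivative of the density is $-(\gamma^2\theta/2\nu)[v-f_0(x-\gamma\theta v)]$. Its mean vanishes, so $f=\mathsf Ef_0(x-\gamma\theta v)\in[0,2\epsilon]$. The same expression shows that the distance $\omega$ from $v$ to $[0,2\epsilon]$ is stochastically dominated by the modulus of a Gaussian of variance $2\nu/\gamma^2\theta$. Hence $\mathsf E\,\omega^j\le K\theta^{-j/2}$ for $j\le5$.

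Since $|v-f|\le2\epsilon+\omega$, for $j\ge2$ we have
$$|v-f|^j\le(4\epsilon)^{j-2}|v-f|^2+(2\omega)^j .$$
Put $S=|f_x|+1/\theta$, so that $\kappa_2\le KS$. Bounding cumulants by central moments, we obtain for $\theta\ge\epsilon^{-2}$

$$S\le K\epsilon^2,\qquad |\partial_x^jf|\le K\epsilon^{j-1}S\quad(1\le j\le4). \tag{11}$$

At $\theta=\epsilon^{-2}$ we have $\mathsf E|\gamma\theta v|\le K/\epsilon$. For $x\in Z$, the point $x-\gamma\theta v$ is therefore in $Z'$ with probability at least $1-K\epsilon$. Also, Oleinik's inequality and conservation of area give $\gamma\theta f^2/2\le2\epsilon|Z'|$. Thus

$$f\ge\tfrac32\epsilon\quad(x\in Z,\ \theta=\epsilon^{-2}),\qquad f\le\tfrac14\epsilon\quad(\text{all }x,\ \theta\ge\Delta). \tag{12}$$

### B. A single wall

For $0\le\tau\le\Delta$ let $\theta=\tau+\epsilon^{-2}$, and define the wall height

$$u(x,\tau)=f(x-\xi(\tau),\theta)+a(\tau)-\epsilon .$$

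Here $a(0)=\xi(0)=0$, $\dot a=\beta(1+2/\gamma)/\theta$ and $\dot\xi=\gamma(a-\epsilon)+\beta$. The lift is small, since $a\le K\beta h\ll\epsilon$. By Oleinik's inequality,

$$u_\tau+\gamma uu_x-\nu u_{xx}=-\beta f_x+\dot a\ \ge\ \beta S . \tag{13}$$

This margin will absorb all the errors.

Let $g(z)=\tanh(z/\sqrt2)$ be the equilibrium profile. For any function $z(x,y,\tau)$,

$$\mathcal N[g(z)]=g'(z)\Big[D_\tau z-\nabla^2z+\sqrt2\,g(z)\big(|\nabla z|^2-1\big)\Big]. \tag{14}$$

The shear distorts the profile, so we take

$$z=\zeta+u_x\psi_1(\zeta)+u_{xx}\psi_2(\zeta),\qquad \zeta=y-u .$$

With $\mathcal L\psi=\psi''-2\sqrt2\,g\psi'=(g'^2\psi')'/g'^2$, the corrections are defined by

$$\mathcal L\psi_1=-\gamma\zeta,\qquad \mathcal L\psi_2=\gamma\zeta\psi_1-(\nu-1),\qquad \psi_i(0)=0 .$$

An equation $\mathcal L\psi=J$ with $\int Jg'^2=0$ has the solution $\psi'=-g'^{-2}\int_\zeta^\infty Jg'^2$. If $J$ grows polynomially, $\psi'$ grows with at most the same power. The solvability condition holds for $\psi_1$ by parity. For $\psi_2$ it fixes

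$$\nu=1+\frac{\gamma\int\zeta\psi_1g'^2}{\int g'^2}=1+\frac{\int\psi_1'^2g'^2}{\int g'^2}>1 . \tag{15}$$

The excess over 1 is Taylor dispersion [12] inside the wall. For $|y|\le3h$, the $\psi_i$ and their first two derivatives are $O(h^4)$.

Write $\simeq$ for equality up to $O(h^8\epsilon^2S)$ in this strip. By (11) and the identity in (13), $u_\tau=O(\epsilon S)$, while $u_x^2$, $uu_{xx}$, $u_{xxx}$, $u_{xxxx}$, $u_{x\tau}$ and $u_{xx\tau}$ are all $O(\epsilon^2S)$. Therefore

$$z_\tau\simeq-u_\tau,\qquad \gamma yz_x\simeq-\gamma(\zeta+u)u_x+\gamma\zeta\psi_1u_{xx},$$

$$\nabla^2z\simeq-u_{xx}+u_x\psi_1''+u_{xx}\psi_2'',$$

$$g(z)\big(|\nabla z|^2-1\big)\simeq2g(\zeta)\big(u_x\psi_1'+u_{xx}\psi_2'\big).$$

By the equations for $\psi_1$ and $\psi_2$, the bracket in (14) is $\simeq-(u_\tau+\gamma uu_x-\nu u_{xx})$. Since $h^8\epsilon^2=\beta/h$ and $S\ge1/(2\Delta)$, relation (13) gives

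$$\mathcal N[g(z)]\le-\frac{\beta}{4\Delta}\,g'(z),\qquad |y|\le3h . \tag{16}$$

In the same strip $|z-\zeta|\le Kh^4\epsilon^2\ll\epsilon$. Hence $|z-y|\le1$, and (12) gives

$$z\le y\quad(\tau=0,\ x\in Z),\qquad z\ge y+\epsilon/2\quad(\tau=\Delta,\ \text{all }x). \tag{17}$$

### C. Two walls

Let $B_b(y)=g(b+y)+g(b-y)-1$ be the profile of a band of half-width $b$, and put $\ell=(3+2\gamma h)\Delta$. We prove the following statement.

*Let $h-1\le b\le h$ and $p\le q\le\sqrt p$. Suppose that at time $s$ we have $\phi\ge B_b(y)-q$ for $|x|\le\ell$, and that the set*
$$Z=\Big\{x\in[-\ell,\ell]:\ \min_{|y|\le2h}\phi(x,y,s)<1-p\Big\}$$
*is sparse. Then, for all $y$,*

$$\phi(0,y,s+\Delta)\ge B_{b+\epsilon/2}(y)-q-p . \tag{18}$$

For $|y|\ge2h$ the right-hand side is below $-1$, so we need only consider $|y|\le2h$. We join two walls as in Fife and McLeod [13]. Let $\tilde z$ be the function of Section IV B built from $-Z$, and set

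$$z_1=z(x+\gamma b\tau,\ b+y,\ \tau),\qquad z_2=\tilde z(-x+\gamma b\tau,\ b-y,\ \tau).$$

By the symmetries of (5), both $g_i=g(z_i)$ satisfy (16). For $W=g_1+g_2-1-q$,

$$\mathcal N[W]=\mathcal N[g_1]+\mathcal N[g_2]+\big[F(g_1)+F(g_2)-F(g_1+g_2-1)\big]+qF'(\tilde W), \tag{19}$$

with $\tilde W\in[W,W+q]$. The square bracket is at most $K(1-g_1)(1-g_2)\le Ke^{-2\sqrt2h}\le p^2$.

There are two cases. Where $|W|\ge0.9$ we have $F'(\tilde W)\le-1$, so (19) is negative. Elsewhere $g'(z_1)+g'(z_2)\ge c$, so the first two terms add up to at most $-c\beta/\Delta$. This dominates $q+p^2$. Hence $W$ is a subsolution.

At $\tau=0$ we have $W\le\phi$ for $|x|\le\ell$. On $Z$ this follows from (17), and off $Z$ from $W\le1-p$. On $|y|=2h$ we have $W\le-1$ at all times.

It remains to control the ends $|x|=\ell$. Where $W-\phi$ is positive it satisfies $(D_\tau-\nabla^2-1)(W-\phi)\le0$. The maximum principle then gives

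$$W-\phi\le4\,e^{(2+2\gamma h)\tau-\ell}\cosh x .$$

At $x=0$ and $\tau=\Delta$ the right-hand side is $4e^{-\Delta}\le p$. Together with (17), this proves (18).

## V. Transverse growth in two dimensions

Fix a large $t$ and take $h=20\ln t$.

### A. Pure squares

We call a region *pure* if $|\phi|\ge1-p$ throughout it. For a square of half-side $L\ge h^2$, at a time $s\ge2t$, we claim

$$\text{Prob(not pure)}\le Kh^2L^2\Lambda(s),\qquad \Lambda(s)=\int_{s-3h}^sE\,ds' . \tag{20}$$

Center the square at the origin. A path $\vec R$ started in it stays for a time $2h$ in the square $Q$ of half-side $KhL$, except with probability $e^{-2h}$.

Suppose that $|\phi|\ge1/2$ on $Q\times[s-2h,s]$. Then $\psi=1-|\phi|$ obeys $D_t\psi\le\nabla^2\psi-3\psi/4$ there. Stopping the path when it leaves $Q$ gives $\psi\le e^{-3h/2}+e^{-2h}\le p$, so the square is pure.

Otherwise $|\phi|<1/2$ at some point of $Q\times[s-2h,s]$. The bounds on $\nabla\phi$ and $D_t\phi$ then give $\int_{s-3h}^s\int_{2Q}V\ge c$, and Markov's inequality proves (20).

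### B. The tilted band

Let $N=h^{13}$. Choose $s_0\in[2t,3t]$ and $\tau_0\in[h^{35},2h^{35}]$, and define

$$\tau_j=\tau_0(1+1/N)^j,\qquad s_j=s_0+\tau_j-\tau_0,\qquad \Delta_j=\tau_j/N .$$

Let $J$ be the least integer with $h^{35}(1+1/N)^J\ge t^{5/2}$. Then $J\le h^{14}$, $s_J\le t^3$, and every $\Delta_j$ is in the range allowed in Section IV. Put $H_j=1+(J-j)\epsilon\le h^4$.

We follow a band centered on the material line that is at $x=\gamma\tau_jy$ at time $s_j$. The property to be propagated is

$$\sigma\,\phi(\gamma\tau_jy_0,\ y_0+y,\ s_j)\ge B_h(y)-(j+1)p\qquad(|y_0|\le H_j,\ \text{all }y). \tag{21}$$

It holds for $j=0$ if the square of half-side $h^{40}$ about the origin is pure at time $s_0$. The sign $\sigma$ is that of $\phi$ in this square, and by symmetry we may take $\sigma=1$.

Let $\Omega_j$ be the set of $x$, with $|x|\le2\gamma\tau_jh^4$, such that the square of half-side $\epsilon^{-2}=h^{22}$ about $(x,0)$ is not pure at time $s_j$. We show that (21) passes from $j$ to $j+1$ whenever

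$$|\Omega_j|\le\gamma\epsilon\Delta_j/64 . \tag{22}$$

Take $|y_0|\le H_{j+1}$ and go to the frame moving with the point $(\gamma\tau_jy_0,y_0)$. Over a horizontal distance $\ell$ the center of the band moves vertically by

$$\frac{\ell}{\gamma\tau_j}=\frac{3+2\gamma h}{\gamma N}\le\frac\epsilon2 .$$

So in this frame $\phi\ge B_{h-\epsilon/2}(y)-(j+1)p$ for $|x|\le\ell$.

Every column $|y|\le2h$ of this window meets the band, so a pure column is positive. Hence each point of $Z$ marks a column that is not pure, and $Z'$ is contained in the corresponding translate of $\Omega_j$. By (22), $Z$ is sparse. The origin of the frame arrives at $(\gamma\tau_{j+1}y_0,y_0)$, so (18) is exactly (21) at step $j+1$.

By (20) and Markov's inequality, (22) fails with probability at most $K(Nh^4/\epsilon)\,h^{46}\Lambda(s_j)$. The whole construction therefore fails with probability

$$P\le Kh^{82}\Lambda(s_0)+Kh^{74}\sum_{j<J}\Lambda(s_j). \tag{23}$$

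If it succeeds, then $\phi(x,0,s_J)$ has the sign of $\phi(0,0,s_0)$ for all $|x|\le\gamma t^{5/2}$.

### C. The bound on the energy

Perform the construction both at the origin and at $(X,0)$. Here $X=Kt^2$ is large enough for (7) to apply at time $s_0$. If both constructions succeed, the final bands overlap, and so the two initial signs agree. Hence

$$C(X\vec e_x,s_0)\ge(1-p)^2-4P .$$

Comparison with (7) gives $P\ge1/5$, for every choice of $s_0$ and $\tau_0$.

Now average (23) over $s_0$ and $\tau_0$, taken independent and uniform in their ranges. Put $t_j=h^{35}[(1+1/N)^j-1]$. The density of $s_j$ is at most $1/\max(t,t_j)$, while $s_j\le5\max(t,t_j)$. The density is therefore at most $5/s$, and the mean of each $\Lambda(s_j)$ is at most $Kh\int_t^{t^3}E\,ds/s$. Since $J\le h^{14}$,

$$\frac15\le Kh^{89}\int_t^{t^3}E(s)\,\frac{ds}{s}.$$

This is relation (1).

## VI. Correlations along the flow in any dimension

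### A. Response to the initial condition

Let $G>0$ be the Green function of the linearized equation $D_t\psi=\nabla^2\psi+F'(\phi)\psi$. Let $w$ be its solution with initial value $w_0=1-\tanh^2m$. This is the response to a uniform shift of $m$. The response to the noise is

$$\frac{\delta\phi(0,t)}{\delta\eta(\vec r)}=\int G(0,t;\vec r\,',0)\,w_0(\vec r\,')\,k(\vec r\,'-\vec r)\,d^dr'\ \ge0 . \tag{24}$$

Its average is $A=k*b_t$, where $b_t(\vec r)=\langle G(0,t;\vec r,0)w_0(\vec r)\rangle$. Note that $\int b_t=\langle w\rangle$.

Expand $\phi$ in Hermite polynomials of $\eta$, so that $C=\sum_{j\ge1}C_j$ with $\sum|C_j|\le1$. The first term is

$$C_1(\vec r)=\int A(\vec r\,')\,A(\vec r\,'-\vec r+\gamma ty\,\vec e_x)\,d^dr' .$$

The remainder $C-C_1$ is an integrable covariance, so its integral is nonnegative. This gives a response inequality of the type used in Ref. [14]:

$$\langle w\rangle\le K\sqrt\chi . \tag{25}$$

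We also need a pointwise version. For $0\le\lambda<1$, consider $\Gamma(\lambda)=\sum_jjC_j\lambda^{j-1}$. It is the mean overlap of the responses (24) at the two points, computed for two noises with correlation $\lambda$. Hence $\Gamma\ge0$. Moreover $\Gamma(0)=C_1$, and $|\Gamma'|\le3$ for $\lambda\le1/2$. Therefore

$$C=\int_0^1\Gamma\,d\lambda\ \ge\ C_1^2/6\ \ge\ 0 . \tag{26}$$

This is a crude form of known quantitative correlation inequalities [15].

Finally, apply Jensen's inequality to the representation (6) of $w$, averaging over both the path and the noise:

$$\ln\langle w(T)\rangle\ge\langle\ln w_0\rangle+\int_0^T\big(1-3\langle\phi^2\rangle\big)\,ds .$$

By (7) and (25) the left-hand side is at most $K\ln T$. Thus $\int_0^T\langle\phi^2\rangle ds\ge T/3-K\ln T$. Since $\langle\phi^2\rangle\le1$, for large $T$ the ordered times in $[T/20,T]$ have measure at least $T/10$.

### B. Growth of the structure factor

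The combination $v=\phi_y+\gamma t\phi_x$ generates the Galilean shifts. It solves the linearized equation with initial value $w_0m_y$.

With probability at least $1-1/t$, we have $|m_y|\le K\sqrt{\ln t}$ throughout $Q_t$. On this event, the paths in (6) that end in $Q_t$ contribute at most $K\sqrt{\ln t}\,w$ to $|v|$. The other paths contribute at most $Ke^{-2t}$ on average. On the complementary event we use $|v|\le Kt$. Since $\phi_y$ is bounded, (25) gives

$$\gamma t\,n(t)\le K\big(1+\sqrt{\chi\ln t}\big). \tag{27}$$

At an ordered time,
$$C(\vec r)\ge1/6-n|x|-K|\vec r_\perp| .$$
As $C\ge0$ everywhere, this implies $\chi\ge c/n\ge c$. Inserting this in (27) gives $\chi^{3/2}\sqrt{\ln t}\ge ct$, which is relation (3).

### C. Range of the correlations

The Maurey-Pisier inequality [16] states that a centered functional of white noise obeys $\langle|\phi|\rangle\le\sqrt{\pi/2}\,\langle\|\delta\phi/\delta\eta\|_2\rangle$. By (24) this norm is at most $\|k\|_2w$. At an ordered time we therefore have $\langle w(t)\rangle\ge c$, and $\int b_{t-1}\ge e^{-1}\langle w(t)\rangle\ge c$. By (6), all but an exponentially small part of this mass lies in $Q_t$.

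Over the last unit of time, $G$ is at least $e^{-2}$ times the Gaussian density $P_1$ of $\vec R_1$. Averaging and using Galilean invariance, we get $A\ge e^{-2}\,\mathcal K*b_{t-1}$, with

$$\mathcal K(\vec r\,')=\int P_1(\vec r)\;k\big(\vec r\,'-\vec r+\gamma(t-1)y\,\vec e_x\big)\,d^dr .$$

Restrict this integral to small $\vec r$ with $y$ within $c/t$ of $-x'/[\gamma(t-1)]$. This shows that $\mathcal K\ge c/t$ on a box $\Pi$ with half-side $ct$ along the flow and $c$ in the other directions.

Cover $Q_t$ by at most $Kt^d$ disjoint translates of $\Pi/4$, and let $m_i$ be the mass of $b_{t-1}$ in each. Two copies of $\Pi$ displaced by a vector of $\Pi$ overlap in a volume at least $ct$. For $x\vec e_x\in\Pi/2$, the Cauchy-Schwarz inequality then gives

$$C_1(x\vec e_x)\ge\frac ct\sum_im_i^2\ge c\,t^{-d-1}.$$

With (26), this is relation (4).

## VII. Growth along the flow in two dimensions

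We prove (2) by contradiction. Suppose that $\int_t^{t^3}n\,ds<(\ln t)^{-\alpha}$, and keep $h=20\ln t$ and $p=e^{-h}$. Each vertical line then evolves almost as a one-dimensional system. We show that thick domains form on such lines, and that they survive.

### A. Thick domains form

Let $\varrho=\phi_{yy}+F(\phi)=\mu-\phi_{xx}$. We have $\langle\phi_{xx}^2\rangle=-\langle\phi_x\phi_{xxx}\rangle\le Kn$, so (8) gives $\int_{2t}^{40t}\langle\varrho^2\rangle ds\le K$. Hence there is an ordered time $s_0\in[2t,40t]$ with $\langle\varrho^2\rangle\le K/t$.

At this time, on the line $x=0$, put $I(y)=\int_0^y\phi$ and $M=h^3$. Since $C\ge0$, and $C\ge1/12$ near the origin, $\langle I(M)^2\rangle\ge cM$. As $|I(M)|\le M$, sign symmetry shows that $I(M)\ge h$ with probability at least $c/M$. This remains true if we also require $\int_{-M}^{2M}|\varrho|\,dy\le t^{-1/3}$, which fails with probability at most $KMt^{-1/6}$.

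On this event, let $y_*$ be the first positive point where $I=h$. The Bogomolny combination $Y=1-\phi^2+\sqrt2\,\phi_y$ satisfies the identity

$$Y_y=-\sqrt2\,\phi\,Y+\sqrt2\,\varrho .$$

Integration with the factor $e^{\sqrt2I}$ gives $|Y(y_*)|\le2t^{-1/3}$. Gronwall's inequality then gives $|Y|\le t^{-1/6}$ for $|y-y_*|\le(\ln t)/10$.

Fix $\delta=1/100$. In this window $\phi_y\le-c$ wherever $|\phi|\le1-\delta$. So $\phi$ crosses that range at most once, over a bounded length. The window therefore contains an interval of length $(\ln t)/12$, with integer left end, on which $|\phi|\ge1-\delta$.

There are at most $KM$ possible positions for this interval. By homogeneity and symmetry, $\phi\ge1-\delta$ on any given interval of this length with probability at least $c/M^2$.

These events are increasing in $m$. By Pitt's theorem [17], increasing events of a Gaussian field with nonnegative covariance are positively correlated. The segment $|y|\le2h$ is covered by 960 such intervals, so $\phi\ge1-\delta$ on the whole segment with probability at least

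$$P_0=(c\,h^{-6})^{960}.$$

Now take $X=Kt^2$ and use the approximate independence of Section II. With probability at least $P_0^2$, we have $\phi\ge1-2\delta$ on the segment at $x=0$ and $\phi\le-1+2\delta$ on the segment at $x=X$.

### B. Thick domains survive

On either segment, $\phi$ obeys $\phi_s=\phi_{yy}+F(\phi)$ up to an error bounded by

$$e(s)=\sup_{|y|\le2h}|\phi_{xx}-\gamma y\phi_x| .$$

The function $\phi_x$ solves a linear parabolic equation with bounded potential. Local estimates in unit co-moving cylinders give $\langle e(s)\rangle\le Kh^2\int_{s-1}^sn$. Choose the absolute constant $\alpha$ so that $h^2(\ln t)^{-\alpha}\ll P_0^2$. Then, with probability at least $P_0^2/2$, the event found above occurs and $\int_{s_0}^{t^3}e\,ds\le\delta$ on both segments.

On the first segment consider $W=B_{b(s)}(y)-q(s)$, where

$$\dot q=-q/2+e+p,\qquad \dot b=-K_1q,\qquad q(s_0)=2\delta,\qquad b(s_0)=h .$$

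Up to time $t^3$ we have $p\le q\le4\delta$ and $\int q\,ds\le1$, so $b\ge h-K_1$. The computation leading to (19) now gives

$$W_s-W_{yy}-F(W)\le-e+q\Big\{\tfrac12+F'(\tilde W)-K_1\big[g'(b+y)+g'(b-y)\big]\Big\}.$$

The same two cases as in Section IV C show that the braces are negative when $K_1$ is a large constant. Also $W\le\phi$ initially and at $|y|=2h$. Hence $\phi(0,0,s)\ge1/2$ for $s_0\le s\le t^3$, and in the same way $\phi(X,0,s)\le-1/2$.

It follows that $Xn(s)\ge P_0^2/2$ throughout this interval. Then $\int_t^{t^3}n\,ds\ge cP_0^2\,t$, which contradicts our assumption for large $t$. This proves (2).

## VIII. A bound in three dimensions

The construction of Section V does not extend to $d=3$, because a band can be eroded from the direction in which the flow does not stretch it. The energy balance still shows that the exponents $1/2$ and $3/2$ of Ref. [4] cannot both be exceeded.

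Suppose that $E\le Kt^{-1/2-\delta}$ and $n\le Kt^{-3/2-\delta}$ for some $\delta>0$. By (8), $\int_t^{2t}\langle\mu^2\rangle ds\le Kt^{-1/2-\delta}$. On the plane $y=0$, the function $\Phi=\phi-\phi^3/3$ obeys $\partial_t\Phi=2\sqrt V\mu$. The Cauchy-Schwarz inequality, summed over dyadic intervals, gives

$$\langle|\Phi(T)-\Phi(t)|\rangle\le Kt^{-\delta}\qquad\text{for all }T\ge t .$$

Take two points on the $x$ axis a distance $X=Kt^2$ apart. At time $T$ their values of $\Phi$ differ on average by at most $Xn(T)$, which vanishes as $T\to\infty$. At time $t$ they must then differ on average by at most $Kt^{-\delta}$. But at time $t$ these values are nearly independent, symmetric and close to $\pm2/3$. This is a contradiction.

## IX. Conclusions

We have obtained exact bounds on sheared nonconserved coarsening in the regime where walls can meet and annihilate, which lies beyond the reach of the OJK calculation. In two dimensions any nonzero shear rate removes power-law growth across the flow, by (1), and limits the exponent along the flow to one, by (2). The leading behavior seen in the simulations of Ref. [4] is thus consistent with the true asymptotics. In every dimension $d\ge2$, relations (3) and (4) show that correlations keep spreading.

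These results have limits. The bounds are time-averaged, or hold for a fixed fraction of times. The powers of the logarithms are far from optimal, so they say nothing quantitative at the times reached in simulations. The lower bound on $L_x$ itself requires the scaling assumption. Without it, we have not excluded that local statistics become stationary while $\chi$ grows through a weak long-range tail.

The true logarithmic corrections in two dimensions and the exact exponents in three remain open. So does conserved dynamics, for which the comparison principle is not available.
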